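\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\grad}{grad}
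\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Descent of the Lie algebroid of evolutions]
{Descent of the Lie algebroid of evolutions\\ to the phase space of general relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{83C05 (Primary); 58H05, 53D20 (Secondary)}
\keywords{Einstein equations, constraints, Lie algebroid, groupoid, perfect fluid, Weyl tensor}

\begin{abstract}
Blohmann, Fernandes, and Weinstein realized the bracket relations of the Einstein constraints in a Lie algebroid over a space of spacetimes, and they left open the problem of making it descend to the phase space $T^*\calM\Sigma$. We solve this problem for every $\Sigma$ of dimension at least two. Adding an explicit term to the Einstein evolution equations yields a Lie algebroid over the entire phase space, with exactly these brackets and without auxiliary fields.

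On the constraint set the added term can be made arbitrarily small, but flat data prevent a local term from vanishing identically there. For closed $\Sigma$ of dimension at least three, we show that each point of an open dense subset of the regular part of the constraint set has a neighborhood in phase space on which the term can be chosen to vanish with the constraints. The constraints then form a bracket-compatible momentum section. In spacetime dimension four, this applies to all vacuum data which are everywhere of Petrov type I, II, or III.
\end{abstract}

\maketitle

\section{Introduction}

Initial data for the Einstein equations on a connected manifold $\Sigma$ of dimension $n\geq 2$ consist of a riemannian metric $\gamma$ and a symmetric 2-tensor $k$, which is half the normal derivative of the metric.\footnote{Thus $k=-K$ in the notation of \cite{BFW}.} With $\pi=k-(\Tr k)\gamma$ as momentum, the pairs $p=(\gamma,k)$ are the points of the phase space $P=T^*\calM\Sigma$. The data of vacuum spacetimes form the constraint set $\calC\subset P$, defined by the vanishing of
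\[
 e=\tfrac12\bigl(\Scal(\gamma)+(\Tr k)^2-|k|^2\bigr),\qquad
 j=\divergence k-d\Tr k .
\]
Let $\fa=\mathcal{X}\Sigma\oplus\mathcal{F}\Sigma$ be the space of pairs consisting of a vector field and a function. When $\Sigma$ is closed, each $a=(X,\phi)\in\fa$ defines a constraint function $C_a=-2\int_\Sigma(j(X)+\phi e)\,\vol_\gamma$. DeWitt \cite{DeWitt} found that $\{C_a,C_b\}=C_{[a,b]}$, where, for $b=(Y,\psi)$,
\begin{equation}\label{eq:bracket}
 [a,b]=\bigl([X,Y]+\phi\grad_\gamma\psi-\psi\grad_\gamma\phi,\;
 X\cdot\psi-Y\cdot\phi\bigr).
\end{equation}

The main theorem of Blohmann, Fernandes, and Weinstein \cite{BFW} identifies \eqref{eq:bracket} as the bracket of constant sections in the Lie algebroid of a groupoid $\calE\Sigma$. The objects of this groupoid, the $\Sigma$-universes, are isometry classes of cooriented space-like embeddings of $\Sigma$ in spacetimes. Its arrows are classes of pairs of embeddings in one spacetime. The space $\calU\Sigma$ of objects is far larger than $P$, and the projection $\calP\colon\calU\Sigma\to P$ forgets all normal derivatives of the metric beyond the first. The \emph{descent problem} of \cite[Section 3]{BFW} asks for such a structure over $P$ itself. The closest approach that we know is due to Blohmann, Schiavina, and Weinstein \cite{BSW}. They obtain a Lie--Rinehart algebra, which does not come from a vector bundle, over an infinitesimal extension of $P$. Over $P$ itself their construction satisfies the Lie algebroid axioms only along $\calC$.

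The obvious candidate for an anchor sends $a$ to the hamiltonian vector field of $C_a$. It evolves the data so that the spatial part $S$ of the Einstein tensor vanishes, and it does not preserve brackets away from $\calC$. We will see that the only thing wrong with the equation $S=0$ is its lack of invariance under Lorentz boosts. Replacing it by invariant equations leads to the following results.

\begin{itemize}
\item \emph{The Lie algebroid descends to all of $P$} (Theorem \ref{thm:global}). For any $\Sigma$ and any constant $\epsilon>0$, it suffices to evolve by
\begin{equation}\label{eq:explicit}
 S=\frac{j\otimes j}{r}+(r-e)\gamma,\qquad
 r=\tfrac12\Bigl(\epsilon+\sqrt{\epsilon^2+4|j|^2}\Bigr).
\end{equation}
We also find all descents in which $S$ is a pointwise function of the constraints. For closed $\Sigma$ and $n\ge 3$, a subgroupoid of $\calE\Sigma$ descends to arbitrarily large neighborhoods of $\calC$.

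\item \emph{Near generic vacuum data, the descent can be made to extend the vacuum dynamics} (Theorem \ref{thm:vacuum}). Let $\Sigma$ be closed and $n\geq3$. Every point of an open dense subset of the regular part of $\calC$ has a neighborhood in $P$ carrying a descent whose anchor is hamiltonian along $\calC$. The constraints are then a bracket-compatible momentum section. For $n\geq4$, a single descent serves for all points of such a subset.
\end{itemize}

One would like to have both properties at once, but \eqref{eq:explicit} gives $S=\epsilon\gamma$ on $\calC$, and a defect of this kind cannot be avoided. We prove that no descent, local or not, evolves flat data on a domain of $\reals^n$ into Minkowski space (Proposition \ref{prop:flat}). For $n=3$, we also determine the largest open Lorentz invariant set of Weyl tensors near which a pointwise formula in the curvature can extend the vacuum dynamics.

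\section{Descents}

Spaces of tensor fields carry the functional diffeology, as in \cite{BFW}. Writing metrics as $\gamma_0\exp(\cdot)$ identifies $P$ with a Fr\'echet space, and smooth maps then have linear differentials obeying the chain rule \cite{KM}.

\subsection{Curvature along a hypersurface}

Let $V=\reals\nn\oplus\reals^n$ be Minkowski space, with $\langle\nn,\nn\rangle=-1$, and let $L$ be its group of isometries preserving the time orientation. For $v\in\reals^n$, the \textbf{boost} $\beta_v\in\so(1,n)$ maps $\nn$ to $v$ and $Y\in\reals^n$ to $\langle v,Y\rangle\nn$. The boosts generate $\so(1,n)$.

Let $\calR$ be the space of algebraic curvature tensors on $V$. An element $R$ has three independent components $(A,B,E)$, which are tensors on $\reals^n$ obtained by inserting $\nn$ zero, one, and two times. Our sign is $E(Y,Z)=\langle R(Y,\nn)\nn,Z\rangle$. We write $\calQ$ for the space of pairs $(A,B)$. The components $e=G(\nn,\nn)$ and $j=G(\nn,\cdot)|_{\reals^n}$ of the Einstein tensor $G$ of $R$ depend only on $(A,B)$. The remaining component is
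\begin{equation}\label{eq:stress}
 S=G|_{\reals^n}=\Ric A-e\gamma-E+(\Tr E)\gamma ,
\end{equation}
where $\gamma$ is the euclidean metric. Since $n\geq2$, we can solve for $E$, so $(A,B,S)$ are also linear coordinates on $\calR$. The space $\calW=\{G=0\}$ of Weyl tensors is thereby identified with the subspace $\{e=0,\ j=0\}$ of $\calQ$.

A cooriented space-like embedding of $\Sigma$ in a spacetime pulls the curvature back to a tensor $R=(A,B,E)$ on $\reals\nn\oplus T\Sigma$. The Gauss and Codazzi equations express $A$ and $B$ in terms of the induced data $(\gamma,k)$, and $e$, $j$ become the constraints above. At a given point of $\Sigma$, any value of $(A,B)$ can be produced by choosing the second derivatives of $\gamma$ and the first derivatives of $k$. When the embedding moves with velocity $X+\phi\nn$, the data vary according to
\begin{equation}\label{eq:variation}
 \delta_a\gamma=\Lie_X\gamma+2\phi k,\qquad
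 \delta_a k=\Lie_Xk+\nabla^2\phi+\phi\,(k^2-E).
\end{equation}

\subsection{The bracket and the anchor}

To read \eqref{eq:variation} as a vector field on $P$, we have to say what $E$ is.

\begin{dfn}
A \textbf{rule} is a smooth map assigning a symmetric 2-tensor $E(p)$, or equivalently $S(p)$, to each $p$ in an open set $\mathcal O\subseteq P$. It is a \textbf{descent} if $\mathcal O\times\fa$ is a Lie algebroid with the anchor $\rho(a)=-\delta_a$ and the bracket \eqref{eq:bracket} of constant sections.
\end{dfn}

We do not require $E(p)$ to depend locally on $p$. The bracket of general sections $a,b\colon\mathcal O\to\fa$ is the pointwise bracket \eqref{eq:bracket} plus $\rho(a)\cdot b-\rho(b)\cdot a$. The gaussian metric
\begin{equation}\label{eq:gaussian}
 -dt^2+\gamma+2tk+t^2\bigl(k^2-E(p)\bigr),
\end{equation}
defined near $\Sigma\times\{0\}$, induces $p$ and $E(p)$. So $\rho$ is the projection by $\calP$ of the anchor of \cite{BFW} at this $\Sigma$-universe.

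A rule gives a full curvature tensor $R(p)=(A,B,E)$. We let $\nu=(0,1)\in\fa$ be the unit lapse, and we let $\so(1,n)$ act on covariant tensors by insertion in each argument.

\begin{prop}\label{prop:criterion}
A rule is a descent if and only if, for all $a=(X,\phi)$,
\begin{equation}\label{eq:criterion}
 \delta_aR=\Lie_XR+\phi\,\delta_\nu R+\beta_{\grad\phi}\cdot R .
\end{equation}
The $A$ and $B$ components of this equation hold for every rule.
\end{prop}

\begin{proof}
We first work in a fixed spacetime, where all our computations are local on $\Sigma$. Write $\hat\delta_a$ for the variation of embeddings with velocity $v_a=X+\phi\nn$. The covariant rate of change of a tangent vector $Y$ is $\nabla_Yv_a$, and that of $\nn$ is $\nabla_X\nn+\grad\phi$. Hence the rate of change of $v_b$ is
\[
 \nabla_YX+(Y\cdot\phi)\nn+\phi\nabla_Y\nn+\psi\nabla_X\nn+\psi\grad\phi .
\]
Antisymmetrizing gives the relation of \cite{Teitelboim,BFW},
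\begin{equation}\label{eq:geometric}
 [\hat\delta_a,\hat\delta_b]=-\hat\delta_{[a,b]}.
\end{equation}
For $X=0$, the rates of change of $Y$ and $\nn$ are $\phi\nabla_Y\nn+\beta_{\grad\phi}Y$ and $\beta_{\grad\phi}\nn$, and that of the ambient curvature is $\phi$ times its normal derivative. For $\phi=0$ the embedding is merely reparametrized. Therefore $\hat\delta$ satisfies \eqref{eq:criterion}.

Now fix a rule and a point $p$, and take the spacetime \eqref{eq:gaussian}. At $t=0$, the variations $\delta_a$ and $\hat\delta_a$ agree on $\gamma$ and $k$, hence on every differential expression in them. In particular they agree on $A$ and $B$. Put $N_a=\delta_aE-\hat\delta_aE$. Applying a second variation to \eqref{eq:variation} and subtracting \eqref{eq:geometric}, we find that the $\gamma$ and $k$ components of $[\delta_a,\delta_b]+\delta_{[a,b]}$ at $p$ are
\[
 (0,\ \phi N_b-\psi N_a).
\]
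This vanishes for all $a,b$ exactly when $N_a=\phi N_\nu$ for all $a$, as one sees by taking $b=\nu$. Since $\hat\delta$ satisfies \eqref{eq:criterion}, the last condition is equivalent to \eqref{eq:criterion} for $\delta$.

It remains to check the other axioms when $\rho$ preserves brackets of constant sections. The expression $\rho[a,b]-[\rho a,\rho b]$ is tensorial, so it vanishes for all sections, and then the jacobiator is tensorial as well. On constant sections, the jacobiator involves the anchor only through $\delta_a\gamma$. It therefore has the same value as in the spacetime, where it vanishes by \eqref{eq:geometric} and the Jacobi identity for vector fields.
\end{proof}

\begin{rmk}
Nothing is lost by considering only anchors of the form \eqref{eq:variation}. Suppose that $-\tilde\delta$ is any anchor for \eqref{eq:bracket} which acts on $\gamma$ in the geometric way. Choose a spacetime inducing $p$, and put $M_a=\tilde\delta_ak-\hat\delta_ak$. The $\gamma$ component of the bracket relation gives $\psi M_a=\phi M_b$. So $M_a=\phi M_\nu$, and this term can be absorbed into $E$.
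\end{rmk}

\subsection{Curvature rules}

\begin{dfn}
A \textbf{curvature rule} is a smooth $O(n)$-equivariant map $S=f(A,B)$, defined on an $O(n)$-invariant open set $\calD\subseteq\calQ$. It is \textbf{invariant} if the vector fields of the action of $\so(1,n)$ on $\calR$ are tangent to its graph.
\end{dfn}

We apply $f$ pointwise, in orthonormal frames, to those data for which $(A,B)$ lies everywhere in $\calD$. These data form an open set if $\Sigma$ is closed or if $\calD=\calQ$, which are the only cases we need. The resulting rule is a differential operator which commutes with diffeomorphisms of $\Sigma$.

\begin{prop}\label{prop:invariant}
An invariant curvature rule is a descent. Conversely, if a curvature rule is a descent, then $\so(1,n)$ is tangent to its graph at every value taken by the tensors $R(p)$.
\end{prop}

\begin{proof}
The derivation $\Delta=\delta_a-\Lie_X-\phi\,\delta_\nu$ annihilates $\gamma$, and $E$ is a pointwise natural function of $(\gamma,A,B)$. By the chain rule, $\Delta R$ is at each point the tangent vector to the graph which lies over $\Delta(A,B)$. By the last assertion of Proposition \ref{prop:criterion}, $\beta_{\grad\phi}\cdot R$ also lies over $\Delta(A,B)$. So \eqref{eq:criterion} says precisely that $\beta_{\grad\phi}\cdot R$ is tangent to the graph. The value of $\grad\phi$ at a point is arbitrary, and rotations are tangent to the graph by equivariance.
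\end{proof}

For example, the spatial part of $\beta_v\cdot G$ is $v^\flat\otimes j+j\otimes v^\flat$. The rule $S=0$ thus fails to be invariant wherever $j\neq0$.

The following observation is the source of several obstructions.

\begin{lemma}\label{lem:rep}
No $\so(1,n)$-invariant subspace of $\calR$ projects isomorphically to $\calQ$. Hence the graph of an invariant rule contains no tensor of constant curvature.
\end{lemma}

\begin{proof}
Such a subspace would have codimension $n(n+1)/2>1$. The irreducible real summands of $\calR$ are the scalars, the trace-free Ricci tensors, and, for $n\geq3$, the Weyl tensors. Their dimensions are $1$, $n(n+3)/2$, and $(n-2)(n+1)(n+2)(n+3)/12$. The last two exceed $n(n+1)/2$, so this codimension does not occur. A tensor of constant curvature is fixed by $L$, so the tangent space to an invariant graph through it would be an invariant subspace.
\end{proof}

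\subsection{Fluids}

We look for a Lorentz invariant family of Einstein tensors on which $(e,j)$ are global coordinates. Let $h$ be a smooth nowhere vanishing function on an interval $I$. For $\mu\in I$ and a future unit time-like vector $u$, let
\begin{equation}\label{eq:fluid}
 T(\mu,u)=h(\mu)\,u^\flat\otimes u^\flat+(h(\mu)-\mu)\langle\ ,\ \rangle .
\end{equation}
This is the stress-energy tensor of a perfect fluid with density $\mu$ and pressure $h-\mu$. We impose no energy condition. If $u=\sqrt{1+|v|^2}\,\nn+v$, its components are
\begin{equation}\label{eq:components}
 e=\mu+h|v|^2,\qquad j=-h\sqrt{1+|v|^2}\,v^\flat,\qquad
 S=h\,v^\flat\otimes v^\flat+(h-\mu)\gamma .
\end{equation}
For fixed $\mu$, the map $v\mapsto j$ is a diffeomorphism, so we may take $(\mu,j)$ as coordinates on $I\times\{u\}$, the space of fluid states. Setting $c=(1+4|j|^2/h^2)^{-1/2}\in(0,1]$, we have
\begin{equation}\label{eq:monotone}
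 e=\mu+\tfrac h2\,(c^{-1}-1),\qquad |e-\mu|\leq|j|,\qquad
 \frac{\partial e}{\partial\mu}=1-\tfrac{h'}{2}(1-c).
\end{equation}

\begin{prop}\label{prop:fluid}
If $I=\reals$ and $h'\leq2$, then the set of $R\in\calR$ whose Einstein tensor has the form \eqref{eq:fluid} is the graph of an invariant rule $S=f(e,j)$ defined on all of $\calQ$. Every invariant rule on $\calQ$ which depends only on $(e,j)$ arises from a unique such $h$.
\end{prop}

\begin{proof}
By \eqref{eq:monotone}, $\partial e/\partial\mu>0$, and for fixed $j$ the map $\mu\mapsto e$ is onto $\reals$. So $(\mu,u)\mapsto(e,j)$ is a diffeomorphism, and \eqref{eq:components} gives $S$ as a smooth function of $(e,j)$. The graph is invariant under $L$ by its definition.

Conversely, let $S=f(e,j)$ be invariant. Its graph is closed, hence invariant under the identity component of $L$. By $O(n)$-equivariance, $f(\mu,0)=(h(\mu)-\mu)\gamma$ for a unique smooth function $h$. The graph contains all $R$ with $G=T(\mu,\nn)$, hence all $R$ with $G=T(\mu,u)$. If $h$ had a zero, the graph would contain a tensor of constant curvature, contrary to Lemma \ref{lem:rep}. Thus $h\neq0$, and $T(\mu,u)$ determines $\mu$ and $u$. Since $T(\mu,u)$ is in turn determined by $(e,j)$, the map $\mu\mapsto e$ is injective for each $j$. It is increasing because $|e-\mu|\le|j|$. Letting $|j|\to\infty$ in \eqref{eq:monotone} gives $h'\leq2$. The graph defined by $h$ is contained in that of $f$, so the two coincide.
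\end{proof}

For the constant function $h=\epsilon$, the quantity $\epsilon(1+|v|^2)$ is the $r$ of \eqref{eq:explicit}, and \eqref{eq:components} becomes \eqref{eq:explicit}. Propositions \ref{prop:invariant} and \ref{prop:fluid} now give our first main result.

\begin{thm}\label{thm:global}
Let $\Sigma$ have dimension $n\geq2$, and let $\epsilon>0$. The trivial bundle $T^*\calM\Sigma\times(\mathcal X\Sigma\oplus\mathcal F\Sigma)$ is a Lie algebroid, with the bracket \eqref{eq:bracket} on constant sections and the anchor $-\delta_a$ given by \eqref{eq:variation}, \eqref{eq:stress}, and \eqref{eq:explicit}. This structure is local and invariant under the diffeomorphisms of $\Sigma$.

More generally, the descents to $T^*\calM\Sigma$ given by curvature rules of the form $S=f(e,j)$ are in bijection with the smooth nowhere vanishing functions $h$ on $\reals$ satisfying $h'\leq2$.
\end{thm}

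\subsection{The groupoid}

To make the groupoid descend, we need actual solutions of the evolution equations. Fix $\lambda>0$ and take $h(\mu)=\frac{n+1}{n}(\mu+\lambda)$ on $I=(-\lambda,\infty)$. Then $h'\leq 2$, and $e\to|j|-\lambda$ as $\mu\to-\lambda$. By \eqref{eq:monotone}, the map $(\mu,u)\mapsto(e,j)$ is a diffeomorphism onto $\{e+\lambda>|j|\}$. For closed $\Sigma$ we obtain a descent on
\[
 P_\lambda=\{p\in P \mid e+\lambda>|j| \text{ on }\Sigma\}.
\]
These sets are open neighborhoods of $\calC$, and they increase with $\lambda$ to all of $P$.

The equation $G=T(\mu,u)$ is now the Einstein--Euler system with cosmological constant $-\lambda$, for a fluid with positive density $\mu+\lambda$ and pressure $(\mu+\lambda)/n$. Smooth initial data for this system which satisfy its constraints have a maximal globally hyperbolic development, unique up to isometry; see \cite[Chapter IX]{CB} and \cite{CBG}. Let $\calU_\lambda\subset\calU\Sigma$ consist of the Cauchy embeddings in these developments, and let $\calE_\lambda$ be the full subgroupoid of $\calE\Sigma$ over $\calU_\lambda$.

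\begin{prop}\label{prop:groupoid}
Let $\Sigma$ be closed and $n\geq3$. Then $\calP$ maps $\calU_\lambda$ bijectively onto $P_\lambda$, and it carries the Lie algebroid of $\calE_\lambda$ to the descent on $P_\lambda$.
\end{prop}

\begin{proof}
Each $p\in P_\lambda$ determines unique fields $(\mu,u)$ along $\Sigma$ satisfying the Einstein--Euler constraints. A maximal development is the maximal development of each of its space-like Cauchy hypersurfaces. Existence and uniqueness therefore give the bijection. An embedding close to a compact space-like Cauchy embedding is again one. So the source fibres of $\calE_\lambda$ are open in those of $\calE\Sigma$, and its Lie algebroid is $\calU_\lambda\times\fa$ with the bracket \eqref{eq:bracket}. In these spacetimes the tensor $E$ of every hypersurface is given by the rule, so $\calP$ intertwines the anchors.
\end{proof}

No curvature rule allows this argument to be run on all of $P$ at once.

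\begin{prop}\label{prop:hyperbolic}
For every invariant rule defined on all of $\calQ$, the gaussian evolution equation $\partial_t^2\gamma=2k^2-2E$ has a non-real characteristic root at some data.
\end{prop}

\begin{proof}
Let $A_\kappa$ have constant sectional curvature $\kappa$. By $O(n)$-equivariance, $E(A_\kappa,0)=\theta(\kappa)\gamma$ for some function $\theta$, and the differential of $E$ at this point has the form
\[
 (\dot A,\dot B)\longmapsto c_1\Ric\dot A+c_2(\Scal\dot A)\gamma .
\]
When $n=2$ we take $c_1=0$. In particular $\theta'=(n-1)(c_1+nc_2)$.

Consider a plane wave with unit spatial covector $\xi$, frequency $\tau$, and amplitude $s$. The principal symbol of $E$ depends only on the restriction of $s$ to $\xi^\perp$. If $s(\xi,\cdot)=0$, the symbols of $2\Ric$ and $\Scal$ are $s+(\Tr s)\xi\otimes\xi$ and $\Tr s$. So the characteristic equation, restricted to $\xi^\perp$, is $\tau^2s=c_1s+2c_2(\Tr s)\gamma$. Its roots satisfy $\tau^2=c_1+2(n-1)c_2$ or, for $n\geq3$, $\tau^2=c_1$.

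Suppose that all roots are real for all $\kappa$. Then both numbers are nonnegative, and so is their convex combination $c_1+nc_2$. Thus $\theta'\geq0$, and $\theta(\kappa)+\kappa$ has a zero. At that zero, $(A_\kappa,0,-\kappa\gamma)$ is a tensor of constant curvature in the graph, contrary to Lemma \ref{lem:rep}.
\end{proof}

\section{Einstein descents}

\begin{dfn}
A descent is \textbf{Einstein} if $S(p)=0$ for all $p\in\calC$ in its domain. An invariant curvature rule is Einstein if it vanishes on $\calD\cap\calW$.
\end{dfn}

Along $\calC$, the anchor of an Einstein descent consists of the hamiltonian vector fields of the constraints, so it generates the vacuum evolution.

\subsection{Flat data}

The first obstruction needs neither locality nor naturality of the rule, and it uses only one point of $\calC$.

\begin{prop}\label{prop:flat}
Let $\Sigma$ be immersed in $\reals^n$, and let $p_0=(\gamma_0,0)$, where $\gamma_0$ is the induced flat metric. No descent defined near $p_0$ satisfies $S(p_0)=0$.
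\end{prop}

\begin{proof}
Suppose that $S(p_0)=0$. Then $R(p_0)=0$ and $\delta_ap_0=(\Lie_X\gamma_0,\nabla^2\phi)$. In particular $\delta_\nu p_0=0$. Let $R'=(A',B',E')$ be the differential of $R$ at $p_0$. Equation \eqref{eq:criterion} at $p_0$ gives
\begin{equation}\label{eq:gauge}
 R'(\delta_ap_0)=0\quad\text{for all }a\in\fa .
\end{equation}
If $X$ is constant and $\phi$ is affine in the coordinates $x^i$ of $\reals^n$, then $\delta_a$ vanishes at $p_0$. Its linearization there sends $q=(\dot\gamma,\dot k)$ to
\[
 \ell_aq=\bigl(\Lie_X\dot\gamma+2\phi\dot k,\ \
 \Lie_X\dot k-\dot\Gamma^i\partial_i\phi-\phi E'(q)\bigr),
\]
where the $\dot\Gamma^i$ are the linearized Christoffel symbols. For such $a$, differentiating \eqref{eq:criterion} at $p_0$ gives
\begin{equation}\label{eq:linearized}
 R'(\ell_aq)=\Lie_XR'(q)+\phi\,R'(\ell_\nu q)+\beta_{\grad\phi}\cdot R'(q).
\end{equation}

Let $U$ consist of those $q$ for which $\dot\gamma$ and $\dot k$ are polynomials of degrees at most $2$ and $1$. Let $U_0\subset U$ be defined by degrees at most $1$ and $0$. The map $(A',B')$ sends $U$ onto the constant tensors $\calQ$, and its kernel contains $U_0$. An element of the kernel is a linearized flat metric together with a Codazzi tensor on $\reals^n$, so it equals $\delta_ap_0$ for a polynomial $a$. By \eqref{eq:gauge}, $R'$ vanishes on this kernel.

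Let $q\in U$. For constant $X$ we have $\ell_{(X,0)}q\in U_0$, so \eqref{eq:linearized} shows that $R'(q)$ is constant. Thus $R'(U)$ is a subspace of $\calR$ which projects isomorphically to $\calQ$. Since $E'(q)$ is constant, we also have $\ell_\nu q\in U_0$ and $\ell_{(0,x^i)}q\in U$. Now \eqref{eq:linearized} reads $R'(\ell_{(0,x^i)}q)=\beta_{\partial_i}\cdot R'(q)$. Hence $R'(U)$ is invariant under all boosts, contrary to Lemma \ref{lem:rep}.
\end{proof}

\begin{cor}\label{cor:flat}
If $\Sigma$ can be immersed in $\reals^n$, there is no Einstein descent on all of $P$. For arbitrary $\Sigma$, no descent on $P$ is given by a differential operator $S$ which vanishes on every open set where the constraints do.
\end{cor}

\begin{proof}
The first assertion is immediate. For the second, \eqref{eq:criterion} is then a local identity, so $S$ defines a descent on any coordinate ball, to which Proposition \ref{prop:flat} applies.
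\end{proof}

The first case includes every noncompact orientable 3-manifold \cite{Whitehead}.

\subsection{Observers}

From now on, $n\geq3$. The equation $S=0$ says that $G$ vanishes on the hyperplane orthogonal to $\nn$. We will make it invariant by replacing $\nn$ with a vector chosen by the Weyl tensor.

\begin{dfn}
An \textbf{observer} on an $O(n)$-invariant open set $\Omega\subseteq\calW$ is a smooth map $u$ from $\Omega$ to the future time-like vectors in $V$ which is equivariant under $O(n)$ and infinitesimally equivariant under $\so(1,n)$.
\end{dfn}

We do not require $\Omega$ to be invariant under $L$. This freedom matters when $n=3$.

Give $\calW$ the euclidean norm determined by $\nn$. For a unit vector $v$, the boost $\beta_v$ acts on $\calW$ as a symmetric operator with eigenvalues $0,\pm1,\pm2$. Let $\Pi_v$ be the orthogonal projection onto the sum of its positive eigenspaces, and put
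\begin{align*}
 \calW_c&=\{W\mid\text{the stabilizer of $W$ in $L$ is compact}\},\\
 \calW_s&=\{W\mid\Pi_vW\neq0\text{ for all unit vectors }v\}.
\end{align*}
The elements of $\calW_s$ are the Weyl tensors which are not algebraically special in the sense of \cite{CMPP}.

\begin{lemma}\label{lem:codim}
The complements of $\calW_c$ and $\calW_s$ are closed semialgebraic sets. The first has codimension greater than $n$ for $n\geq3$, and the second for $n\geq4$.
\end{lemma}

\begin{proof}
Let $d_i$ be the multiplicity of the eigenvalue $i$ of $\beta_v$, and let $d=d_1+d_2$. The curvature tensors of vacuum plane waves, which are parametrized by trace-free symmetric tensors on $\reals^{n-1}$, show that $d_2\geq(n+1)(n-2)/2$. As a module for a subalgebra $\so(1,2)$ containing $\beta_v$, the space $\calW$ has integer spins. Hence $d_1\geq d_2$, and a null rotation has the same rank $2d$ on $\calW$ as a boost. Note that $d-(n-1)\geq n^2-2n-1$.

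The complement of $\calW_s$ is the union of the kernels of the $\Pi_v$ over a sphere of dimension $n-1$. It is therefore closed and semialgebraic, with codimension at least $n^2-2n-1$. This exceeds $n$ when $n\geq4$.

A real algebraic group is noncompact exactly when it contains a split or unipotent one-parameter subgroup. So $W\notin\calW_c$ exactly when $W$ is annihilated by a nonzero element of $\so(1,n)$ with only real eigenvalues. Such elements are conjugates of boosts or null rotations. Up to scale they form a compact semialgebraic set of dimension $2(n-1)$. The complement of $\calW_c$ is thus closed and semialgebraic, with codimension at least $2d-2(n-1)\geq2(n^2-2n-1)$. This exceeds $n$ when $n\geq3$.
\end{proof}

\begin{lemma}\label{lem:proper}
If $K\subset\calW_c$ is compact and $W_0\in K$, then $\{g\in L\mid gW_0\in K\}$ is compact.
\end{lemma}

\begin{proof}
The orbit $LW_0$ is semialgebraic, hence an embedded submanifold, and it is the quotient of $L$ by a compact subgroup. So it suffices to show that any $W_1\in\calW_c$ in the closure of the orbit belongs to the orbit.

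Let $H$ be the stabilizer of $W_1$, and write $\so(1,n)=\mathfrak h\oplus\mathfrak m$. Choose an $H$-invariant inner product on $\calW$, and let $N$ be the orthogonal complement of $\mathfrak mW_1=\so(1,n)W_1$. The map $(\xi,y)\mapsto\exp(\xi)(W_1+y)$ from $\mathfrak m\times N$ to $\calW$ is a local diffeomorphism at the origin. Hence $0$ is in the closure of the semialgebraic set $\{y\in N\mid W_1+y\in LW_0\}$. By the curve selection lemma \cite{BCR}, there is a smooth arc $y(s)$, $s>0$, in this set which tends to $0$ as $s\to0$. For small $y$, the space $\mathfrak m(W_1+y)$ is complementary to $N$, while $\mathfrak h(W_1+y)=\mathfrak hy\subseteq N$. Therefore $dy/ds\in\mathfrak hy$, which is orthogonal to $y$. So $|y(s)|$ is constant for small $s$, hence zero, and $W_1\in LW_0$.
\end{proof}

\begin{prop}\label{prop:observers}
Every compact subset $K$ of $\calW_c$ has a neighborhood which carries an observer. The whole of $\calW_s$ carries an observer.
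\end{prop}

\begin{proof}
We may assume that $K$ is $O(n)$-invariant. Let $t(g)$ be the hyperbolic distance from $\nn$ to $g\nn$, and let $dg$ be a left Haar measure on $L$. Fix $W_0\in K$. By Lemma \ref{lem:proper}, there is $t_0>0$ such that $gW_0\notin K$ for all $g$ in the compact set $L_0=\{t(g)=t_0\}$. Choose a smooth function $\chi\geq0$ on $\calW$, with $\chi(W_0)>0$, whose support is so small that the compact set $L_0\cdot\supp\chi$ misses $K$. The complement $\Omega_0$ of this set is an $O(n)$-invariant neighborhood of $K$. Define
\[
 u_0(W)=\int_{t(g)<t_0}\chi(g^{-1}W)\,g\nn\;dg .
\]
This map is smooth and $O(n)$-equivariant. Its values are zero or future time-like, and $u_0(W_0)\neq0$. For $W\in\Omega_0$, the integrand vanishes near the boundary $L_0$ of the domain of integration. A change of variables then gives $u_0(g_1W)=g_1u_0(W)$ for all $g_1$ near the identity. By compactness, a finite sum of such maps is nowhere zero on $K$. It is an observer on the open set where it is nonzero and all the summands are infinitesimally equivariant.

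On $\calW_s$, put
\[
 u(W)=\int_L\exp\bigl(-|g^{-1}W|^2\bigr)\,g\nn\;dg .
\]
Each $g^{-1}$ acts on $\calW$ as $\exp(t(g)\beta_v)$, for some unit vector $v$, followed by an element of $O(n)$. So $|g^{-1}W|\geq\exp(t(g))\min_v|\Pi_vW|$. The minimum is bounded away from zero locally on $\calW_s$. The integrand and its derivatives in $W$ thus decay faster than any exponential in $t(g)$, while volumes grow only exponentially. Hence $u$ is smooth, and it is equivariant by left invariance of $dg$.
\end{proof}

\subsection{The anchor and the momentum section}

\begin{prop}\label{prop:einstein}
An observer $u$ on $\Omega$ determines an invariant Einstein rule on a neighborhood of $\Omega$ in $\calQ$. It has the form
\begin{equation}\label{eq:observerrule}
 S=-\bigl(w^\flat\otimes j+j\otimes w^\flat+e\,w^\flat\otimes w^\flat\bigr),
\end{equation}
where $w\in\reals^n$ is a smooth $O(n)$-equivariant function of $(A,B)$.
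\end{prop}

\begin{proof}
Write $W(R)$ for the Weyl part of $R\in\calR$, and let
\[
 \mathcal Z=\{R\mid W(R)\in\Omega,\ \text{and $G$ restricts to zero on }u(W(R))^\perp\}.
\]
This set contains $\Omega$. It is invariant under $O(n)$ and under the local flows of $\so(1,n)$. Let $\nn+w$ be the multiple of $u(W(R))$ with $w\in\reals^n$. Its orthogonal hyperplane consists of the vectors $Y+\langle w,Y\rangle\nn$ with $Y\in\reals^n$. So $\mathcal Z$ is defined by \eqref{eq:observerrule}, where for the moment $w$ depends on $(A,B,S)$.

At points of $\Omega$ we have $e=0$ and $j=0$, so the derivative of the right hand side with respect to $S$ vanishes. By the implicit function theorem, $\mathcal Z$ is a manifold near $\Omega$, and its projection to $\calQ$ is a local diffeomorphism there. The projection restricts to an embedding of $\Omega$. It therefore maps a neighborhood of $\Omega$ in $\mathcal Z$ diffeomorphically onto an open set $\calD\subseteq\calQ$. After shrinking, this neighborhood is $O(n)$-invariant and $\calD\cap\calW=\Omega$. It is the graph of the required rule.
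\end{proof}

Let $\Sigma$ be closed. Regard $\pi$ as a contravariant tensor density, and give $P$ the symplectic form $\omega(q_1,q_2)=\int_\Sigma(\dot\pi_1\cdot\dot\gamma_2-\dot\pi_2\cdot\dot\gamma_1)$. The functions $C_a$ define a section of the dual of $P\times\fa$. The next proposition says that it is a bracket-compatible momentum section, that is, it satisfies conditions (H2) and (H3) of Blohmann and Weinstein \cite{BW}.

\begin{prop}\label{prop:momentum}
For the descent \eqref{eq:observerrule}, define a connection by prescribing the derivative of a constant section $a=(X,\phi)$ in the direction $q=(\dot\gamma,\dot\pi)$ to be
\[
 D_qa=\phi\,\bigl(\gamma^{-1}\dot\gamma(w,\cdot),\ \tfrac12\dot\gamma(w,w)\bigr).
\]
Then, for constant sections $a$ and $b$,
\begin{align*}
 dC_a(q)-C_{D_qa}&=\omega(\rho a,q),\\
 \rho(a)\cdot C_b-\rho(b)\cdot C_a-C_{[a,b]}&=-\omega(\rho a,\rho b).
\end{align*}
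\end{prop}

\begin{proof}
Let $\eta_a$ be the vector field $-\delta_a$ for the rule $S=0$. Varying the Einstein--Hilbert action at fixed lapse and shift gives the equation $S=0$, so the hamiltonian form of that action \cite{ADM} yields $\omega(\eta_a,\cdot)=dC_a$. DeWitt's relations then read $\omega(\eta_b,\eta_a)=C_{[a,b]}$. By \eqref{eq:stress} and \eqref{eq:variation}, we have $\rho a=\eta_a+z_a$, where $z_a$ has components $\dot\gamma=0$ and $\dot\pi=-\phi S^\sharp\,\vol_\gamma$. Using \eqref{eq:observerrule}, we get
\[
 \omega(z_a,q)=\int_\Sigma\phi\,\bigl(2\,\dot\gamma(w,j^\sharp)+e\,\dot\gamma(w,w)\bigr)\vol_\gamma=-C_{D_qa},
\]
which proves the first identity. The left hand side of the second is
\[
 \omega(\eta_b,\eta_a+z_a)-\omega(\eta_a,\eta_b+z_b)-\omega(\eta_b,\eta_a).
\]
This equals $-\omega(\eta_a+z_a,\eta_b+z_b)$, because $\omega(z_a,z_b)=0$.
\end{proof}

\subsection{Petrov types}

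For $n=3$, Weyl tensors are identified with complex binary quartics, on which the identity component of $L$ acts through $SL(2,\mathbb C)$; see \cite{PR}. The stabilizer is finite for types I, II, and III, which have a simple root. It is noncompact for type D (two double roots), type N (one quadruple root), and type O (zero). So $\calW_c$ consists of the types I, II, and III.

\begin{prop}\label{prop:typeD}
Let $n=3$, and let $W_0$ be of type D, with principal null directions $\ell_\pm=\nn\pm v$ for a unit vector $v$. No invariant Einstein rule is defined at $W_0$.
\end{prop}

\begin{proof}
Let $Q$ be the plane orthogonal to $\nn$ and $v$. The quartic $W_0$ is the square of a quadratic. It is fixed by the boosts along $v$, by the rotations of $Q$, and by a half-turn in $SO(3)$ which exchanges $\ell_+$ and $\ell_-$.

Suppose that a rule exists. The tangent space to its graph at $W_0$ contains $\calW$, so it is the set of $R$ whose Einstein tensor lies in some subspace $F\subset S^2V^*$. This subspace is invariant under the three kinds of transformation above. The map $T\mapsto T(\nn,\cdot)$ is an isomorphism $F\to V^*$ which commutes with the rotations of $Q$. Hence $F$ contains exactly one copy of the standard representation of the rotations of $Q$. The corresponding isotypic component of $S^2V^*$ is $(\ell_+\odot Q)\oplus(\ell_-\odot Q)$, where $\odot$ is the symmetric product. The boost acts on the two summands with opposite nonzero eigenvalues, so $F$ contains exactly one of them. But the half-turn exchanges them.
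\end{proof}

Tensors of types N and O are limits of tensors of type D, and every tensor of type D is conjugate under $L$ to one as in the proposition. So any $L$-invariant open set which is not contained in $\calW_c$ contains such a $W_0$.

The \textbf{regular part} of $\calC$ consists of the vacuum data without Killing initial data, i.e.\ those $p$ for which $\eta_a(p)=0$ implies $a=0$. Each $p\in\calC$ has a Weyl tensor, whose values in all orthonormal frames over a closed $\Sigma$ form a compact subset of $\calW$. Propositions \ref{prop:invariant}, \ref{prop:observers}, \ref{prop:einstein}, \ref{prop:momentum}, and \ref{prop:typeD} give the following theorem, apart from its genericity assertions. Those follow from Lemma \ref{lem:codim} and Proposition \ref{prop:generic} in the appendix.

\begin{thm}\label{thm:vacuum}
Let $\Sigma$ be closed, of dimension $n\geq3$.
\begin{enumerate}
\item Suppose that the Weyl tensor of $p\in\calC$ has compact stabilizer at every point of $\Sigma$. Then a neighborhood of $p$ in $T^*\calM\Sigma$ carries a Lie algebroid with the bracket \eqref{eq:bracket}, whose anchor is given by a curvature rule and is hamiltonian along $\calC$. The constraints are a bracket-compatible momentum section for it. The hypothesis holds on an open dense subset of the regular part of $\calC$.
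\item If $n\geq4$, one such Lie algebroid is defined on a neighborhood of all vacuum data which are nowhere algebraically special. These data also include an open dense subset of the regular part of $\calC$.
\item If $n=3$, the hypothesis of (1) means that the Petrov type is everywhere I, II, or III. These types form the largest $L$-invariant open subset of $\calW$ which is covered by the domains of invariant Einstein rules.
\end{enumerate}
\end{thm}

\section{Discussion: the remaining gap}

Theorem \ref{thm:global} gives descents which are global, and Theorem \ref{thm:vacuum} gives descents which are Einstein. Corollary \ref{cor:flat} says that a local formula cannot do both. The obstruction is one of differentiability. As $\epsilon\to0$, the rule \eqref{eq:explicit} converges uniformly to the Lipschitz function
\[
 S=\frac{j\otimes j}{|j|}+(|j|-e)\gamma .
\]
This function vanishes with the constraints, and its graph is still Lorentz invariant, but it is not differentiable at $j=0$.

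Three questions are not settled here. First, Proposition \ref{prop:flat} uses the boost symmetries of flat data, so it does not exclude a nonlocal Einstein descent on all of $P$ when $\Sigma$ is closed. Second, we have not integrated the descents of Theorem \ref{thm:vacuum} to groupoids. That would require an existence theory for their evolution equations away from $\calC$. Third, a hamiltonian Lie algebroid in the sense of \cite{BW} must satisfy a further condition (H1), which amounts to the curvature of $D$ annihilating the momentum section. We do not claim this condition.

\section{Some history}

Teitelboim \cite{Teitelboim} derived \eqref{eq:bracket} from the geometry of hypersurfaces. Hojman, Kucha\v{r}, and Teitelboim \cite{HKT} asked which hamiltonians represent these relations, and they were led back to general relativity. Our starting point is the same principle of path independence, applied to vector fields which need not be hamiltonian.

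The idea of descending by means of a second-order evolution equation is already in \cite{BFW}, where it is reported to fail for the Einstein equations. Further unsuccessful attempts are discussed in \cite{BSW}, where an $L_\infty$-algebroid is also obtained from the BV-BFV formalism. Bojowald, Duque, and Shah \cite{BDS} compare the geometric and canonical forms of hypersurface deformations away from the constraint set.

That a perfect fluid can be eliminated in favor of conditions on the metric is part of Rainich theory; see Coll and Ferrando \cite{CF} and Krongos and Torre \cite{KrT}. Recovering $(\mu,u)$ from $(e,j)$ is the familiar passage from conserved to primitive variables in relativistic hydrodynamics. Violations of the constraints have often been read as matter, for instance in the reference fluids of Kucha\v{r} and Torre \cite{KuT} and of Brown and Kucha\v{r} \cite{BrK}, which enlarge the phase space. Kaplan, Melia, and Rajendran \cite{KMR} impose the spatial Einstein equations relative to a preferred foliation. Equation \eqref{eq:observerrule} is of that kind, except that the preferred hyperplanes are computed from the initial data and so carry no new degrees of freedom.

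The use of the Weyl tensor as an intrinsic reference frame goes back to Bergmann and Komar \cite{BK}. The averaging in Proposition \ref{prop:observers} adapts a standard construction for proper actions \cite{Palais}. The appendix builds on the theory of linearization stability \cite{FMM} and on an elliptic operator like the one used by Corvino and Schoen \cite{CS}. Related genericity theorems, concerning local Killing fields, are due to Beig, Chru\'sciel, and Schoen \cite{BCS}.

\appendix
\section{Transversality}

Let $\Sigma$ be closed and connected, with $n\geq3$, and give $P$ the $C^\infty$ topology.

\begin{prop}\label{prop:generic}
Let $Z\subset\calW$ be a closed, $O(n)$-invariant, semialgebraic set of codimension greater than $n$. The data whose Weyl tensor avoids $Z$ form an open subset of $\calC$ which meets the regular part in a dense subset of that part.
\end{prop}

Openness follows from the compactness of $\Sigma$. For density, fix a regular $p\in\calC$. Let $\Phi=(e,j)$ be the constraint map, written in the variables $(\gamma,\pi)$, and let $\Phi'$ be its linearization at $p$.

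Since $dC_a=\omega(\eta_a,\cdot)$, the kernel of the formal adjoint $\Phi'^*$ is given by $\eta_a(p)=0$. By \eqref{eq:variation}, this equation expresses $\nabla^2\phi$, and after one differentiation also $\nabla^2X$, linearly in the 1-jet of $a$. So the 1-jet of any local distributional solution is parallel for a fixed smooth connection over $\Sigma$, and it is therefore smooth. A parallel section on a punctured ball extends smoothly over the puncture. Indeed, in a radially parallel frame it is constant along rays and has bounded derivative, so it is constant. By regularity of $p$, it follows that every solution on $\Sigma$, or on the complement of a point, is zero.

\begin{lemma}\label{lem:family}
The map $\Phi'$ is surjective on smooth sections. Every finite-dimensional subspace $N\subset\ker\Phi'$ is the tangent space at $s=0$ of a smooth family $p(s)\in\calC$, defined for small $s\in N$, with $p(0)=p$.
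\end{lemma}

\begin{proof}
Let $J(Y,\psi)$ be the variation $\dot\gamma=\psi\gamma$, $\dot\pi=\Lie_Y\gamma$, with $\pi$ taken covariant. The operator $\Phi'J$ has principal part $(-\frac{n-1}{2}\Delta\psi,\ \divergence\Lie_Y\gamma)$, so it is elliptic of order two. The range of $\Phi'$ is therefore closed and of finite codimension. Its annihilator is $\ker\Phi'^*=0$, so $\Phi'$ is surjective.

Choose a finite-dimensional space $F$ of smooth variations which $\Phi'$ maps isomorphically onto a complement of the range of $\Phi'J$. The implicit function theorem in $C^{2,\alpha}$ solves $\Phi(p+s+Jz+y)=0$ for $y\in F$ and $z\perp\ker\Phi'J$ as functions of $s$. Their derivatives vanish at $s=0$, because $\Phi's=0$. The equation for $z$ is elliptic, so $z$ is smooth and depends smoothly on $s$ in every H\"older norm.
\end{proof}

\begin{lemma}\label{lem:evaluation}
For each $x\in\Sigma$, the linearized Weyl tensor at $x$ maps $\ker\Phi'$ onto $\calW$.
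\end{lemma}

\begin{proof}
Evaluate $(A,B)$ at $x$ in an orthonormal frame depending smoothly on $\gamma(x)$, and let $c'$ be the differential at $p$ of the resulting map to $\calQ$. It is surjective, and it maps $\ker\Phi'$ into $\calW$. Let $\sigma$ be a linear form on $\calQ$ such that $\sigma c'$ vanishes on $\ker\Phi'$. We must show that $\sigma$ vanishes on $\calW$.

By Lemma \ref{lem:family} and the open mapping theorem, $\sigma c'=\zeta\circ\Phi'$ for a distribution $\zeta$. Away from $x$ we have $\Phi'^*\zeta=0$, so $\zeta$ is supported at $x$. Let $m$ be its order. Since $\Phi'J$ is elliptic, $\zeta\circ\Phi'J$ has order $m+2$ if $\zeta\neq0$. But $\sigma c'J$ has order at most two, so $m=0$. Thus $\sigma(c'q)$ is a linear function of $(\Phi'q)(x)$, which is the $(e,j)$ part of $c'q$. Because $c'$ is onto $\calQ$, the form $\sigma$ vanishes wherever $e$ and $j$ do.
\end{proof}

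\begin{proof}[Proof of Proposition \ref{prop:generic}]
By Lemma \ref{lem:evaluation} and compactness, there is a finite-dimensional $N\subset\ker\Phi'$ which maps onto $\calW$ at every $x$. Take the family $p(s)$ of Lemma \ref{lem:family}. In local orthonormal frames, the map sending $(s,x)$ to the Weyl tensor of $p(s)$ at $x$ is a submersion for small $s$. The set $Z$ is a finite union of submanifolds of codimension greater than $n$. Its preimage is thus a countable union of submanifolds of dimension less than $\dim N$, whose projection to $N$ has measure zero. So there are arbitrarily small $s$ for which the Weyl tensor of $p(s)$ avoids $Z$. These data are regular, since regularity is an open condition.
\end{proof}

\end{document}
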